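# Acoustic wave propagation through a stable inherent structure: A normal mode criterion for the attenuation exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sound attenuation in an inherent structure has been reported to scale as $k^2$ or as $k^4$. Existing theories of the exponent involve approximations, or assume a uniform stability that is not expected in glasses. In this paper only the nonnegativity of the dynamical matrix is used. If there are no zero modes besides translations, we prove that a long wave concentrates at the sound speed given by the relaxed moduli. We then give, for every exponent $p$, a necessary and sufficient condition for the attenuation rate, defined by the second moment of the acoustic line, to be $O(k^p)$. The condition involves finitely many force fields at $k=0$. As one consequence, a $k^2$ law of damped oscillator form cannot persist to $k\to0$ unless the mean square non-affine displacement is infinite.

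**Keywords:** supercooled liquid, inherent structure, marginal stability, sound attenuation, non-affine displacement, normal mode analysis

## 1. Introduction

Between structural rearrangements, the particles of a supercooled liquid vibrate about an inherent structure. A plane wave launched in this structure excites many normal modes and decays as they dephase. Matsuoka, Mizuno, and Yamamoto [1] computed this decomposition for 5,000 soft spheres, using the spectral density of Ref. [2]. They found a linear dispersion and an attenuation rate proportional to $k^2$, as in Ref. [3], and they left open the role of the soft localized modes. Later simulations of larger systems found the Rayleigh law $k^4$ at longer wavelengths [4], and a logarithmic correction was also reported [5].

The attenuation has been attributed to fluctuating elastic moduli [6], to soft modes [7], and to non-affine forces [8, 9]. The work closest to ours is that of Szamel and Flenner [8]. They evaluate an exact self-energy after replacing the wavenumber-dependent dynamical matrix by its value at $k=0$. The result agrees well with simulations. However, on the acoustic line the neglected terms are as large as $\omega^2$ itself, and no error bound is available.

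Rigorous results come from long-time homogenization [10], which gives sufficient conditions for a wave to remain coherent. That theory assumes uniform stability: the energy must bound the squared local strain with a fixed positive constant. Glasses are prestressed and have quasi-localized modes whose spectrum appears to reach zero frequency [11], so this assumption is not expected to hold. Weaker assumptions have been treated for static energies and for special two-phase media [12].

In the present study we drop uniform stability altogether and obtain conditions that are both necessary and sufficient. Theorem 1 establishes the linear dispersion. Theorem 2, the main result, characterizes every attenuation exponent by quantities at $k=0$. Theorem 3 gives the prefactor for wide frequency bands. We also construct a lattice for which the approximation of Ref. [8] predicts no attenuation, although the rate is of order $k^2$.

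## 2. Model

We consider an infinite, locally finite set of particles in $d$ dimensions, with positions $\mathbf r_i$, masses $m_i>0$, and real $d\times d$ force constants $H_{ij}$. We make three assumptions.

1. The ensemble is translation invariant and has a finite mass density $\rho>0$.
2. $H_{ji}=H_{ij}^T$, $\sum_jH_{ij}=0$, $H_{ij}=0$ for $|\mathbf r_i-\mathbf r_j|>r_c$, and $\sum_j\|H_{ij}\|\le m_i\omega_0^2$.
3. The structure is mechanically stable: for every displacement of finitely many particles,
$$\sum_{ij}\bar u_i\cdot H_{ij}u_j\ge0. \tag{1}$$

Assumption 2 holds for smoothly truncated soft spheres whose mutual distances are bounded below. Individual bonds may have negative stiffness, and soft modes may have arbitrarily low frequencies. No independence or mixing is assumed. We use $r_c$ and $\omega_0^{-1}$ as the units of length and time.

A *field* assigns a vector $u_i\in\mathbb C^d$ to each particle by a translation-covariant rule. Fields of finite mean square form a Hilbert space with
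$$\langle u,w\rangle=\rho^{-1}\,\mathbb E\sum_{\mathbf r_i\in[0,1)^d}m_i\,\bar u_i\cdot w_i . \tag{2}$$
We fix a direction of propagation and write $x_i$ for the coordinate along it. The dynamical matrix at wavenumber $k$ is
$$(D(k)u)_i=m_i^{-1}\sum_jH_{ij}\,e^{\mathrm ik(x_j-x_i)}u_j,\qquad D(k)=\sum_{n\ge0}k^nD_n. \tag{3}$$

Translation invariance allows $i$ and $j$ to be exchanged in averages, so $D(k)^*=D(\bar k)$. If the phase factor in Eq. (3) is replaced by any function of $\mathbf r_j-\mathbf r_i$, the Cauchy–Schwarz inequality bounds the operator norm by the maximum modulus of that function on the unit ball. We use this bound repeatedly.

For real $k$ we have $D(k)\ge0$. To see this, apply Eq. (1) to $u_ie^{\mathrm ikx_i}$ restricted to a cube of side $L$, take the expectation, and divide by $\rho L^d$. The restriction multiplies the kernel by $1+O(1/L)$, and we let $L\to\infty$.

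## 3. Normal mode analysis

Let $\mathbf e$ be a real unit polarization, regarded as a constant field, so that $D_0\mathbf e=0$. The spectral density $S(k,\omega)\,d\omega$ is the spectral measure of $D(k)^{1/2}$ in the state $\mathbf e$. It is the infinite-volume form of $\sum_j|\alpha_k^j|^2\delta(\omega-\omega_j)$ in Refs. [1, 2], where $\alpha^j_k$ is the overlap of the normalized plane wave with mode $j$.

To define the attenuation without assuming a line shape, we use the second moment in a band $\omega\le Ak$:
$$V(k,\Omega)=\frac12\int_0^\Omega\!\!\int_0^\Omega(\omega^2-\omega'^2)^2S(k,\omega)S(k,\omega')\,d\omega\,d\omega',\qquad
\Gamma_A(k)=\frac{3\pi}{2}\,\frac{V(k,Ak)}{(Ak)^3}. \tag{4}$$
Suppose that in this band the line has the damped oscillator form
$$S(k,\omega)=\frac2\pi\,\frac{\Gamma\omega^2}{(\omega^2-c^2k^2)^2+\Gamma^2\omega^2},\qquad 0<c<A,\quad\Gamma\ll k. \tag{5}$$
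Then $\omega^2-c^2k^2$ has second moment $(2\Gamma/3\pi)(Ak)^3+O(\Gamma^2k^2)$ and first moment $O(\Gamma k\ln(k/\Gamma))$. Hence $\Gamma_A/\Gamma\to1$, and $\Gamma_A$ is the usual full width.

For a general line, let $W$ be the weight in the band and $\Omega_k^2$ the mean of $\omega^2$ there. Chebyshev's inequality gives
$$\int_{\omega\le Ak,\ |\omega-\Omega_k|>\delta}S(k,\omega)\,d\omega\le\frac{V(k,Ak)}{W\,\Omega_k^2\,\delta^2}. \tag{6}$$

Stability has the following two consequences. We write $\|u\|_E=\|D_0^{1/2}u\|$.

**Lemma 1.** *For all fields $u,w$, all $t\ge0$, and all complex $k$ with $|\mathrm{Im}\,k|\le1$,*
$$|\langle u,D_1w\rangle|\le\|u\|_E\|w\|+\|u\|\,\|w\|_E, \tag{7}$$
$$\|e^{-tD(k)}\|\le e^{t(\mathrm{Im}\,k)^2}. \tag{8}$$

*Proof.* For $s>0$, Taylor's formula gives $0\le D(\mp s)\le D_0\mp sD_1+s^2$. Thus $\pm D_1\le D_0/s+s$, and
$$|\langle u,D_1w\rangle|^2\le(\|u\|_E^2/s+s\|u\|^2)(\|w\|_E^2/s+s\|w\|^2).$$
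The infimum over $s$ gives Eq. (7).

The Hermitian part of $D(k)$ differs from $D(\mathrm{Re}\,k)\ge0$ by a kernel with the extra factor $\cosh[(x_j-x_i)\mathrm{Im}\,k]-1\le(\mathrm{Im}\,k)^2$. It is therefore at least $-(\mathrm{Im}\,k)^2$, which gives Eq. (8). ∎

Equation (7) is an operator form of Glaeser's inequality [13], and Eq. (8) follows the method of Davies [14].

We now introduce the quantities at $k=0$. For a field $h$, let $\nu_h(\omega)$ be the squared norm of its projection on the normal modes of $D_0$ with frequency at most $\omega$. We have
$$\|e^{-tD_0}h\|^2=\int_0^\infty e^{-y}\,\nu_h\big(\sqrt{y/2t}\big)\,dy\ \ge\ e^{-2}\nu_h(t^{-1/2}).$$
So $\nu_h=O(\omega^{2\gamma})$ as $\omega\to0$ if and only if $\|e^{-tD_0}h\|^2=O(t^{-\gamma})$ as $t\to\infty$. Also, $\nu_h\asymp\omega^{2\gamma}$ implies $\|e^{-tD_0}h\|^2\asymp t^{-\gamma}$, where $\asymp$ denotes upper and lower bounds by positive constant multiples.

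With $Q$ the projection orthogonal to $\mathbf e$, define
$$f=D_1\mathbf e,\qquad\chi=-D_0^{-1}f,\qquad g=Q(D_2\mathbf e+D_1\chi). \tag{9}$$
Up to a phase, $f$ is the force per unit mass produced by an affine strain, and $\chi$ is the non-affine displacement [15]. By Eq. (7), $f$ is orthogonal to all zero modes. The fields $\chi$ and $g$ are used only when $\|\chi\|^2=\int\omega^{-4}d\nu_f$ is finite. The field $g$ measures the local fluctuation of the *relaxed* modulus per unit mass.

Higher orders are generated by linearized steepest descent. Let
$$u(k,t)=e^{-tD(k)}\mathbf e=\sum_nk^nu_n(t),\qquad a(k,t)=\langle\mathbf e,u\rangle=\sum_nk^na_n(t).$$
The value of $u_n(t)$ at particle $i$ is $\mathrm i^n/n!$ times the displacement of that particle at descent time $t$, starting from the deformation $\mathbf e\,(x_j-x_i)^n$. Thus $n=1$ is a uniform strain and $n=2$ a uniform strain gradient. We remove the overall decay of the amplitude and define the *residual forces* $Y_n$ by
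$$Y=a\dot u-\dot au=\sum_{n\ge1}k^nY_n(t),\qquad R_n(t)=\|Y_n(t)\|^2. \tag{10}$$
Since $u_0=\mathbf e$ and $a_1=0$, the first three are
$$Y_1=\dot u_1=-e^{-tD_0}f,\qquad Y_2=Q\dot u_2,\qquad Y_3=Q\dot u_3+a_2\dot u_1-\dot a_2u_1. \tag{11}$$
Each $Y_n$ is determined by the normal modes of $D_0$ and the matrices $D_1,\dots,D_n$. The second one reduces to the static field $g$.

**Lemma 2.** *Let $\|\chi\|<\infty$ and $1\le\alpha<2$. Assume $R_1=O(t^{-1-\alpha})$, which is automatic for $\alpha=1$. Then $\|Y_2+e^{-tD_0}g\|=O(t^{-\alpha/2})$.*

*Proof.* We have $u_1=(1-e^{-tD_0})\chi$, $\ddot u_2=-D_0\dot u_2-D_1\dot u_1$, and $\dot u_2(0)=-D_2\mathbf e$. Duhamel's formula gives
$$Y_2+e^{-tD_0}g=Qe^{-tD_0}D_1e^{-tD_0}\chi-Q\int_0^t\big(e^{-(t-s)D_0}-e^{-tD_0}\big)D_1\dot u_1(s)\,ds. \tag{12}$$
By Eq. (7), a bounded function $\varphi$ of $\lambda\ge0$ satisfies
$$\|\varphi(D_0)D_1w\|\le\sup|\lambda^{1/2}\varphi|\,\|w\|+\sup|\varphi|\,\|w\|_E.$$

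For $w=e^{-tD_0}\chi$ we have $\|w\|=O(t^{(1-\alpha)/2})$. This is trivial for $\alpha=1$ and follows by integrating $\dot u_1$ for $\alpha>1$. Also $\|w\|_E\le t^{-1/2}\|e^{-tD_0/2}\chi\|$. The first term of Eq. (12) is therefore $O(t^{-\alpha/2})$.

In the integral, $\varphi=e^{-(t-s)\lambda}-e^{-t\lambda}$. Treating $s\le t/2$ and $s>t/2$ separately gives $\varphi\le Cs/t$ and $\lambda^{1/2}\varphi\le C(s/t)(t-s)^{-1/2}$. Moreover $\|\dot u_1(s)\|\le Cs^{-(1+\alpha)/2}$ and $\|\dot u_1(s)\|_E\le Cs^{-1-\alpha/2}$. The integral is thus bounded by
$$\frac Ct\int_0^t\big[s^{(1-\alpha)/2}(t-s)^{-1/2}+s^{-\alpha/2}\big]ds=O(t^{-\alpha/2}).\qquad∎$$

## 4. Acoustic wave propagation

We begin with the dispersion relation. Let $Z$ be the kernel of $D_0$, and define $K$ on $Z$ by
$$\langle z,Kz\rangle=\inf_w\big[\langle z,D_2z\rangle+2\,\mathrm{Re}\langle w,D_1z\rangle+\|w\|_E^2\big]. \tag{13}$$
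If $Z$ contains only the uniform translations, $K$ is the $d\times d$ acoustic matrix of the relaxed moduli [15].

**Theorem 1.** *$K$ is a bounded nonnegative operator. As $k\to0$, the distribution of $\omega^2/k^2$ under $S(k,\omega)$ converges weakly to the spectral measure of $K$ in $\mathbf e$. In particular, if $Z$ contains only translations, there are $d$ orthogonal polarizations with $K\mathbf e=c^2\mathbf e$. For each of them $\omega/k\to c$ in probability, and $\Gamma_A(k)=o(k)$ for every $A$.*

*Proof.* For $z\in Z$, Eq. (7) gives $|\langle w,D_1z\rangle|\le\|w\|_E\|z\|$. By the Riesz theorem there is a contraction $T:Z\to Z^\perp$ with $D_1z=D_0^{1/2}Tz$. Hence
$$\langle z,Kz\rangle=\langle z,D_2z\rangle-\|Tz\|^2.$$
The bracket in Eq. (13) is the limit of $k^{-2}\langle z+kw,D(k)(z+kw)\rangle$, so $K\ge0$.

Fix $s>0$ and put $w_k=k^2[D(k)+sk^2]^{-1}\mathbf e$. Then $\|w_k\|\le1/s$ and $\langle w_k,D(k)w_k\rangle\le k^2/s$. Since $D(2k)\ge0$ and $\|D(2k)-2D(k)+D_0\|\le k^2$, we have $D_0\le2D(k)+k^2$. Therefore $\xi_k=D_0^{1/2}w_k/k$ is bounded. Along a subsequence, $w_k$ and $\xi_k$ converge weakly to some $w\in Z$ and $\xi\in Z^\perp$.

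The defining equation of $w_k$ reads
$$D_0w_k+kD_1w_k+k^2(D_2+s)w_k=k^2\mathbf e+O(k^3).$$
Dividing by $k$ gives $D_0^{1/2}\xi+D_1w=0$, that is, $\xi=-Tw$. Pairing with $z\in Z$ and dividing by $k^2$ gives
$$\langle Tz,\xi\rangle+\langle z,(D_2+s)w\rangle=\langle z,\mathbf e\rangle.$$
Thus $(K+s)w=\mathbf e$, whatever the subsequence.

It follows that $\langle\mathbf e,w_k\rangle=\int(\omega^2/k^2+s)^{-1}S\,d\omega$ tends to $\langle\mathbf e,(K+s)^{-1}\mathbf e\rangle$. Convergence of these Stieltjes transforms for all $s>0$ implies weak convergence. If the limit is a point mass, then $V(k,Ak)/k^4\to0$. ∎

The operator $K$ corresponds to the spectral germ of Birman and Suslina [16], and the resolvent argument is related to that of Kipnis and Varadhan [17]. Those works start from a periodic elliptic operator and from a Markov generator, respectively. Here Eq. (7) replaces both structures.

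We now turn to the attenuation. The polarization is arbitrary, and no condition on $Z$ is needed.

**Theorem 2.** *For each $p\ge1$ there is a number $A_0$, depending only on $p$, such that the following are equivalent in every structure of Sec. 2.*

*(i) $\Gamma_A(k)=O(k^p)$ as $k\to0$, for every $A$.*

*(ii) $\Gamma_A(k)=O(k^p)$ as $k\to0$, for one $A\ge A_0$.*

*(iii) As $t\to\infty$,*
$$R_n(t)=O\big(t^{\,n-(p+3)/2}\big)\qquad\text{for }1\le n\le(p+3)/2. \tag{14}$$

*If these conditions hold and $R_n\asymp t^{n-(p+3)/2}$ for $n=1$ or $n=2$, then $\Gamma_A(k)\asymp k^p$ for every sufficiently large $A$.*

*Proof.* Put $\beta=(p+3)/2$ and $\ell=\lfloor\beta\rfloor$, so that (i) means $V(k,Ak)=O(k^{2\beta})$. We show that all three conditions are equivalent to a single bound for complex $k$.

*Step 1: the second moment as a norm.* Let
$$\Phi(k,t)=u\wedge\dot u=(u\otimes\dot u-\dot u\otimes u)/\sqrt2,\qquad N(\Omega)=\sup_{k\in\mathbb C,\ |k|\le\Omega}\|\Phi(k,\Omega^{-2})\|,$$
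where $0<\Omega\le1$. The function $\Phi$ is entire in $k$, vanishes at $k=0$, and evolves in $t$ under $e^{-tD(k)}\otimes e^{-tD(k)}$. By Eq. (8), $\|u\|\le3$ on the disc $|k|\le\Omega$ at $t=\Omega^{-2}$, and $N$ is bounded.

For real $k$, the identity $\|\Phi\|^2=\|u\|^2\|\dot u\|^2-|\langle u,\dot u\rangle|^2$ becomes
$$\|\Phi(k,t)\|^2=\frac12\iint(\omega^2-\omega'^2)^2e^{-2t(\omega^2+\omega'^2)}S(k,\omega)S(k,\omega')\,d\omega\,d\omega'. \tag{15}$$
Restricting the integral to the square $[0,\Omega]^2$ gives
$$V(k,\Omega)^{1/2}\le8\,\|\Phi(k,\Omega^{-2})\|. \tag{16}$$
Outside the square $[0,Ak]^2$, the exponential in Eq. (15) is at most $e^{-3tA^2k^2/2}$ times its value at time $t/4$. Hence, for $0<k\le\Omega\le1/2$,
$$\|\Phi(k,\Omega^{-2})\|\le V(k,Ak)^{1/2}+e^{-3A^2k^2/4\Omega^2}N(2\Omega). \tag{17}$$

*Step 2: comparison with the residual forces.* Take $t=\Omega^{-2}$. Contracting the first factor of $\Phi$ with $\mathbf e$ gives $Y/\sqrt2$. Conversely, $a\Phi=u\wedge Y$. Since $a(0,t)=1$ and $|a|\le3$ on the disc, the Schwarz lemma gives $|a-1|\le4|k|/\Omega$. Therefore
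$$\|Y\|\le\sqrt2\,\|\Phi\|\ \text{ for all }k,\qquad\|\Phi\|\le6\,\|Y\|\ \text{ for }|k|\le\Omega/8. \tag{18}$$
Let $P(k)=\sum_{n\le\ell}k^nY_n(\Omega^{-2})$ and $0<\theta\le1/8$. Cauchy's estimates give
$$\|Y_n(\Omega^{-2})\|\le\sqrt2\,\Omega^{-n}N(\Omega),\qquad\|Y-P\|\le2\theta^{\ell+1}N(\Omega)\ \text{ for }|k|\le\theta\Omega. \tag{19}$$
By Eqs. (16) and (19), the bound $N(\Omega)=O(\Omega^\beta)$ implies both (i) and (iii). Clearly (i) implies (ii). It remains to derive this bound from (iii) and from (ii).

*Step 3: a recursion between scales.* For $|k|\le\theta\Omega$, continue the descent from time $\Omega^{-2}$ to time $(\theta\Omega)^{-2}$. By Eq. (8), the norm of $\Phi$ grows by a factor of at most $e^2<8$. This factor does not depend on $\theta$, which is where stability enters. With Eqs. (18) and (19),
$$N(\theta\Omega)\le48\sup_{|k|\le\theta\Omega}\|P(k)\|+96\,\theta^{\ell+1}N(\Omega). \tag{20}$$

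Under (iii), the supremum is $O(\Omega^\beta)$.

Under (ii), we interpolate $P$ at the real points $k_j=j\theta\Omega/\ell$, $j=0,\dots,\ell$, noting that $P(0)=0$. Lagrange's formula bounds the supremum by $C_\ell\max_j\|P(k_j)\|$, where $C_\ell$ depends only on $\ell$. Using Eqs. (17)–(19) at these points and enlarging $C_\ell$, we obtain
$$N(\theta\Omega)\le C_\ell\Big[\max_{j\ge1}V(k_j,Ak_j)^{1/2}+\theta^{\ell+1}N(\Omega)+e^{-3A^2\theta^2/4\ell^2}N(2\Omega)\Big]. \tag{21}$$

*Step 4: iteration.* Since $\ell+1>\beta$, we can choose $\theta$ with $\max(96,C_\ell)\,\theta^{\ell+1-\beta}\le1/4$. We then choose $A_0$ with $C_\ell(2/\theta)^\beta e^{-3A_0^2\theta^2/4\ell^2}\le1/4$. Under either (ii) or (iii), $M(\Omega)=\Omega^{-\beta}N(\Omega)$ satisfies
$$M(\theta\Omega)\le C+\tfrac14M(\Omega)+\tfrac14M(2\Omega),\qquad0<\Omega\le1/2. \tag{22}$$
The quantity $M_\epsilon=\sup_{\epsilon\le\Omega\le1}M(\Omega)$ is finite, and Eq. (22) gives $M_\epsilon\le\max(C+M_\epsilon/2,\,M_{\theta/2})$. Hence $M_\epsilon\le\max(2C,M_{\theta/2})$ for every $\epsilon>0$. This is the required bound.

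*Step 5: the lower bound.* Suppose $\|Y_n(\Omega^{-2})\|\ge b\,\Omega^{\beta-n}$ for small $\Omega$, with $b>0$ and $n=1$ or $2$. For real $k$, $Y(-k)$ is the complex conjugate of $Y(k)$. The part of $Y$ with the parity of $n$ therefore has norm at most $\|Y(k)\|$.

At $k=\theta\Omega$, this part differs from $k^nY_n$ by at most $2\theta^{n+2}N(\Omega)$. For a fixed small $\theta$, Eq. (18) then gives $\|\Phi(\theta\Omega,\Omega^{-2})\|\ge b'\Omega^\beta$ with $b'>0$. For large $A$, the last term in Eq. (17) is less than half of this. Thus $V(k,Ak)\ge b''k^{2\beta}$ with $b''>0$. ∎

The iteration is of Campanato type, as used in homogenization by Avellaneda and Lin [18], but it is carried out in the complex wavenumber. The $u_n$ are time-dependent analogues of the correctors of Ref. [10]. For static, uniformly elliptic problems, a relation between correctors and the regularity of the averaged operator was found in Ref. [19].

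By Eq. (19), the finitely many bounds (14) imply the same bound for every $n$. Consequently, if $\gamma_n=\liminf_{t\to\infty}(-\ln R_n/\ln t)$, the supremum of the exponents for which (i) holds is
$$p_*=2\inf_{n\ge1}(n+\gamma_n)-3. \tag{23}$$
The theorem also holds with a factor $(\ln1/k)^q$ in (i) and (ii) and a factor $(\ln t)^q$ in (iii), which covers the law proposed in Ref. [5]. In the proof, this changes the coefficients in Eq. (22) only by factors that tend to 1.

For the exponents reported in simulations, the criterion can be written with normal mode spectra.

**Corollary.**

*(a) Condition (i) requires $\nu_f(\omega)=O(\omega^{p+1})$.*

*(b) Let $\|\chi\|<\infty$ and $1<p<3$. Then (i) holds if and only if $\nu_g(\omega)=O(\omega^{p-1})$. If $\nu_g\asymp\omega^{p-1}$, then $\Gamma_A\asymp k^p$ for large $A$.*

*(c) The Rayleigh bound $\Gamma_A=O(k^4)$ holds for every $A$ if and only if*
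$$\nu_f(\omega)=O(\omega^5),\qquad\nu_g(\omega)=O(\omega^3),\qquad R_3(t)=O(t^{-1/2}).$$
*If in addition $\nu_f\asymp\omega^5$, then $\Gamma_A\asymp k^4$ for large $A$.*

*Proof.* Part (a) is the case $n=1$ of Eq. (14). In (b), only $n=1,2$ occur, and $R_1=O(t^{-2})$. Lemma 2 with $\alpha=1$ replaces $Y_2$ by $-e^{-tD_0}g$ with an error $O(t^{-1/2})=o(t^{-(p-1)/4})$. In (c), the first condition makes $\|\chi\|$ finite, and we use Lemma 2 with $\alpha=3/2$. ∎

These statements also bound the width of a line of arbitrary shape. In the situation of Theorem 1 with $0<c<A$, we have $W\to1$ and $\Omega_k/k\to c$. Equation (6) then shows that any fixed fraction less than one of the spectral weight lies in a window of width $O(k^{(p+1)/2})$. Under the conditions of (c) this width is $O(k^{5/2})$, which excludes a $k^2$ law for the width of the central part of the line as well.

Equation (6) also bears on the question left open in Ref. [1]. All modes below $ck/2$, localized or not, together carry only a fraction $O(k^{p-1})$ of the wave. Soft modes affect the exponent only through their contribution to the residual forces in Eq. (14).

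For wide bands, the affine force alone fixes the prefactor.

**Theorem 3.** *Let the conditions of Theorem 2 hold with $p>1$, and let $\nu_f(\omega)=(B+o(1))\,\omega^{p+1}$ with $B\ge0$. Then, as $\Omega\to0$ and $k/\Omega\to0$,*
$$V(k,\Omega)=(B+o(1))\,k^2\Omega^{p+1}. \tag{24}$$
*In particular, $\Gamma_A(k)=\frac{3\pi}2(B+o(1))A^{p-2}k^p$ when first $k\to0$ and then $A\to\infty$.*

*Proof.* Set $t=\tau/\Omega^2$ with $\tau>0$ fixed. The term of $\Phi$ linear in $k$ is $k\,\mathbf e\wedge Y_1$, of norm $kR_1^{1/2}$. By Cauchy's estimates, the remainder is $O(k^2\Omega^{\beta-2})$. Hence
$$\frac{\|\Phi(k,\tau/\Omega^2)\|^2}{k^2\Omega^{p+1}}\longrightarrow B\int_0^\infty e^{-2\tau y^2}\,d(y^{p+1}).$$
By Eq. (15), the left side is a Laplace transform. Convergence of Laplace transforms for all $\tau>0$ implies convergence of the distribution functions at continuity points [20]. So the integral in Eq. (4), taken over the quarter disc of radius $y\Omega$ instead of the square, equals $(By^{p+1}+o(1))k^2\Omega^{p+1}$. In particular, $V(k,\Omega)=O(k^2\Omega^{p+1})$.

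The square $[0,\Omega]^2$ contains the quarter disc with $y=1$. Its part outside the quarter disc with $y^2=1+\epsilon^2$ has both frequencies in $(\epsilon\Omega,\Omega]$. That part contributes at most $\Omega^4\mu^2$, where $\mu$ is the weight of $S$ in this interval.

The mean of $\omega^2$ is $\langle\mathbf e,D(k)\mathbf e\rangle\le k^2/2$, so at least half of the weight lies at $\omega\le k$. Therefore $V\ge\frac12\mu(\epsilon^2\Omega^2-k^2)^2$, and $\mu=O(k^2\Omega^{p-3})$. It follows that
$$\frac{\Omega^4\mu^2}{k^2\Omega^{p+1}}=O\big((k/\Omega)^2\,\Omega^{p-1}\big)\to0.$$
Letting $\epsilon\to0$ proves Eq. (24). ∎

Equation (24) is the integrated non-affine term of Refs. [8, 9], now proved for the wing $k\ll\omega\ll1$ of the line. It settles the status of the viscous form of the $k^2$ law. Suppose that Eq. (5) holds on every fixed band with $\Gamma\simeq\gamma k^2$. Then (i) holds with $p=2$, and $\Gamma_A\simeq\gamma k^2$ for every $A>c$. If $\|\chi\|<\infty$, then $\nu_f\le\omega^4\|\chi\|^2$, so $B=0$ and $\gamma=0$. *Such a law with $\gamma>0$ therefore requires an infinite mean square non-affine displacement.*

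On the line itself the affine force is not sufficient, as two examples show. Both are built on a randomly shifted simple cubic lattice with unit masses, bond energies $\frac12\kappa|u_i-u_j|^2$, and propagation along $x$. We keep lattice units, which does not affect the exponents.

**Example 1.** Bonds along $y$ and $z$ have $\kappa=1$. The bond from $(x,y,z)$ to $(x+1,y,z)$ has $\kappa=1+\sigma$, where $\sigma=\frac12(-1)^xs_y$ and the $s_y$ are independent fair signs. Consider fields that do not depend on $z$ and are multiplied by $\eta=\pm1$ under a unit shift in $x$. On them,
$$D(k)=2-2\eta(\cos k+\mathrm i\sigma\sin k)-\Delta_y,$$
where $\Delta_y$ is the second difference in $y$.

The field $QD(k)\mathbf e=-2\mathrm i\sigma\sin k\,\mathbf e$ has $\eta=-1$, where $D_0=4-\Delta_y\ge4$. It has no overlap with any mode of $D_0$ below $\omega=2$. The self-energy of Ref. [8], with $D(k)$ replaced by $D_0$ in the denominator, is therefore real at low frequency and predicts no attenuation.

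Now let $G(y)>0$ be the exponentially decaying kernel of $(4-\Delta_y)^{-1}$. Equation (9) gives
$$\chi=2\mathrm i(4-\Delta_y)^{-1}\sigma\mathbf e,\qquad g=-\sum_{y'\ne y}G(y-y')s_ys_{y'}\,\mathbf e.$$
The power spectrum of $g$ is $\sum_{y\ne0}G(y)^2(1+\cos qy)$, which is continuous and positive at $q=0$. Since $D_0=4\sin^2(q/2)$ on such fields, $\nu_g\asymp\omega$. By Corollary (b), $\Gamma_A\asymp k^2$ for large $A$.

Thus the term $D_1\chi$ in Eq. (9), which is absent from Ref. [8], can determine the exponent. This does not conflict with the numerical success of that theory for glasses, where the affine force was found to dominate.

**Example 2.** All lattice bonds have $\kappa=1$. In the spirit of soft mode models [7], each site carries a second unit mass at the same $x$. It is attached by an independent spring $\kappa\in(0,1]$ with $\mathrm{Prob}(\kappa\le\omega^2)=\omega^{p-1}$, where $1<p<3$. This structure is stable but not uniformly stable.

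Here $f=\chi=0$, and $g=\pm\mathbf e/2$ on the lattice and attached particles, respectively. We use
$$\langle g,(D_0+s)^{-1}g\rangle=\sup_w\big[2\,\mathrm{Re}\langle g,w\rangle-\|w\|_E^2-s\|w\|^2\big].$$
Pinning the lattice gives a lower bound. Dropping the lattice bonds and using $|w|^2+|w'|^2\ge|w-w'|^2/2$ for each pair gives an upper bound. The result is
$$\frac18\,\mathbb E\frac1{\kappa+s}\le\int\frac{d\nu_g(\omega)}{\omega^2+s}\le\frac18\,\mathbb E\frac1{\kappa+s/2}.$$
Both sides are of order $s^{(p-3)/2}$.

The upper bound gives $\nu_g=O(\omega^{p-1})$. The frequencies above $L\sqrt s$ then contribute $O((L^2s)^{(p-3)/2})$ to the integral, and the remaining ones contribute at most $\nu_g(L\sqrt s)/s$. Taking $L$ large in the lower bound yields $\nu_g\asymp\omega^{p-1}$. Hence $\Gamma_A\asymp k^p$ for large $A$.

Every exponent between 1 and 3 therefore occurs. In particular, the bound $o(k)$ of Theorem 1 cannot be replaced by any higher power of $k$.

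## 5. Concluding remarks

We have shown that mechanical stability, together with the absence of extra zero modes, guarantees a sharp acoustic line at the relaxed sound speed. In every stable structure, the attenuation exponent is fixed by the decay of finitely many residual forces after polynomial deformations. Two such forces decide the $k^2$ bound, and three decide the Rayleigh bound. If the soft-sphere structure of Ref. [1] has a finite mean square non-affine displacement, its $k^2$ behavior can persist to $k\to0$ only if $\nu_g$ fails to be $o(\omega^{p-1})$ for every $2<p<3$. It cannot persist in damped oscillator form at all.

The results have three limitations. They concern the harmonic approximation with bounded, finite-range force constants. The rate $\Gamma_A$ is a second moment: it equals the fitted width for a line of the form (5), but in general it controls the central width only through Eq. (6). Finally, we have not proved which decay rates $R_n(t)$ a quenched soft-sphere liquid actually has. These rates can be measured by steepest descent at $k=0$, without resolving the acoustic line.
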